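\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\addtocounter{section}{-1}
\newcommand{\ext}{\operatorname{ext}}

\begin{document}

\title[Commutativity and the spectral scale]{Commutativity and the extreme
points of the spectral scale: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Self-adjoint operators $b_1,\dots,b_n$ in a von Neumann algebra with a
faithful normal tracial state determine a convex set
$B\subset\mathbb R^{n+1}$, their {\bf spectral scale}. Akemann and Anderson
proved that the operators commute whenever $B$ has only countably many extreme
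points. We prove this directly from the spectral theorem. If $b_1$ and $b_2$
do not commute, then for every real $t$ some spectral projection of $b_1+tb_2$
fails to commute with $b_2$, and these projections give pairwise distinct
extreme points. We also recover their result that $B$ has finitely many
extreme points exactly when the operators generate a finite dimensional
abelian algebra.
\end{abstract}

\maketitle

\section{Introduction}

The spectral scale was introduced by Akemann, Anderson and Weaver \cite{AAW}.
In the sequel \cite{AA}, Akemann and Anderson showed that counting its extreme
points can reveal that the defining operators commute. This note gives a short
proof of their theorem. We first fix notation and recall what they proved.

\begin{notation}
Throughout, $M$ is a von Neumann algebra, $\tau$ is a faithful normal tracial
state on $M$, and $b_1,\dots,b_n\in M$ are self-adjoint.
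\begin{enumerate}
\item $N=\{b_1,\dots,b_n\}''$ and $M_1^+=\{a\in M:0\le a\le1\}$.
\item The {\bf spectral scale} is the convex set
$B=\Psi(M_1^+)\subset\mathbb R^{n+1}$, where
\[
\Psi(a)=(\tau(a),\tau(b_1a),\dots,\tau(b_na)).
\]
\item $\ext(B)$ is the set of {\bf extreme points} of $B$, that is, the points
of $B$ which are not the midpoint of two distinct points of $B$.
\item The {\bf lower spectral projections} of a self-adjoint $b\in M$ are the
projections $\chi_{(-\infty,s)}(b)$, $s\in\mathbb R$. By the spectral theorem
they lie in $M$, they commute with $b$, and $b$ belongs to their norm closed
linear span.
\end{enumerate}
\end{notation}

The results in question are Theorem 6.1 and Corollary 5.6 of \cite{AA}. (We
use the numbering of the arXiv version.)

\begin{theorem}[Akemann and Anderson]\label{AAthm}
Let $B$ and $N$ be as above.
\begin{enumerate}
\item Countability of $\ext(B)$ implies that $N$ is abelian.
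\item The set $\ext(B)$ is finite exactly when $N$ is a finite dimensional
abelian algebra.
\end{enumerate}
\end{theorem}

The only earlier proof of part (1) that we know is the original one. It
reduces to $n=2$ and cuts $B$ into planar slices. The faces of these slices are
compared with those of $B$, and the Baire category theorem shows that the
isolated extreme points of a slice are dense among its extreme points. The
theory of sharp faces in \cite[\S4]{AA} lifts the isolated points to central
elements of $N$, and a weak$^*$ compactness argument then shows that the
spectral projections of the $b_i$ are central. The description of the extreme
points and faces of $B$ in \cite{AAW} is used throughout. Related criteria for
commutativity, in terms of joint $k$-numerical ranges, have since been obtained
for matrices \cite[Theorem 3.3]{LPW} and for compact operators
\cite[Theorem 3.1]{CLP}.

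Our proof of part (1), in \S1, starts from two operators that do not commute
and constructs an injection of $\mathbb R$ into $\ext(B)$. It needs no facial
structure, category or compactness, and it assumes no result from \cite{AAW} or
\cite{AA}. Part (2) is deduced in \S2.

The ingredients have earlier sources. Lemma \ref{unique} is contained in
\cite{AAW} (see \cite[Theorem 0.2(1)]{AA}); we prove it in full by the standard
Neyman--Pearson argument, whose operator form is familiar from \cite{Hel}. The
observation that a spectral projection shared by independent linear
combinations commutes with their span underlies \cite[Corollary 4.7]{AA}, and
is akin to Kippenhahn's theorem on corners of the numerical range \cite{Kip}.
A one-parameter family of linear combinations is used in
\cite[Example 1.2]{AA} to exhibit uncountably many extreme points for a
particular commuting pair. What we add is the choice, for each $b_1+tb_2$, of a
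spectral projection that does {\em not} commute with $b_2$. No two values of
$t$ can share such a projection.

\section{Counting extreme points}

Part (1) of Theorem \ref{AAthm} follows at once from the next statement, since
$\mathbb R$ is uncountable.

\begin{theorem}\label{main}
If $N$ is not abelian, then there is an injection of $\mathbb R$ into
$\ext(B)$.
\end{theorem}

One lemma is needed to pass from projections to points of $B$.

\begin{lemma}\label{unique}
Let $p$ be a lower spectral projection of a real linear combination of
$b_1,\dots,b_n$. Then $\Psi(p)\in\ext(B)$, and $p$ is the only element of
$M_1^+$ that $\Psi$ maps to $\Psi(p)$.
\end{lemma}

\begin{proof}
Suppose that $a_1,a_2\in M_1^+$ and
\[
\Psi(a_1)+\Psi(a_2)=2\Psi(p). \tag{$*$}
\]
We show that $a_1=a_2=p$. This gives the first assertion, and the case
$a_1=a_2$ gives the second.

Recall that if $x,y\in M$ are positive, then $\tau(xy)\ge0$, with equality only
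if $xy=0$. Indeed, for $z=x^{1/2}y^{1/2}$ we have $\tau(xy)=\tau(z^*z)$ and
$xy=x^{1/2}zy^{1/2}$, and $\tau$ is faithful.

We have $p=\chi_{(-\infty,0)}(h)$ for some real linear combination $h$ of
$1,b_1,\dots,b_n$. Write $h=h_+-h_-$ for its decomposition into positive and
negative parts, so that $hp=-h_-$ and $p$ is the range projection of $h_-$. As
$\tau(ha)$ is a linear function of $\Psi(a)$, equation $(*)$ gives
\[
0=\sum_{k=1}^2\bigl(\tau(ha_k)-\tau(hp)\bigr)
 =\sum_{k=1}^2\bigl(\tau(a_kh_+)+\tau((1-a_k)h_-)\bigr).
\]
The four traces on the right are nonnegative, so they all vanish. Thus
$(1-a_k)h_-=0$, and hence $(1-a_k)p=0$. It follows that $a_kp=p=pa_k$, and so
\[
a_k-p=(1-p)a_k(1-p)\ge0,\qquad k=1,2.
\]
The first coordinate of $(*)$ reads $\tau(a_1-p)+\tau(a_2-p)=0$. Since $\tau$
is faithful, $a_1=a_2=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $N$ is not abelian, two of the $b_i$, say $b_1$ and $b_2$, do not commute.
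For each real $t$ the operator $b_1+tb_2$ then fails to commute with $b_2$. It
lies in the closed span of its lower spectral projections, so we may choose one
of these, $p_t$, that does not commute with $b_2$. By Lemma \ref{unique},
$\Psi(p_t)\in\ext(B)$.

Suppose that $\Psi(p_t)=\Psi(p_u)$. Then $p_t=p_u$ by Lemma \ref{unique}. This
projection commutes with both $b_1+tb_2$ and $b_1+ub_2$, and hence with their
difference $(t-u)b_2$. Since it does not commute with $b_2$, we have $t=u$.
Thus $t\mapsto\Psi(p_t)$ is injective.
\end{proof}

\section{Finitely many extreme points}

It remains to prove part (2) of Theorem \ref{AAthm}.

\begin{corollary}
The set $\ext(B)$ is finite exactly when $N$ is a finite dimensional abelian
algebra.
\end{corollary}

\begin{proof}
Let $\ext(B)$ be finite. Then $N$ is abelian by Theorem \ref{main}. By Lemma
\ref{unique}, each $b_i$ has only finitely many lower spectral projections.
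Hence $N$ is generated by finitely many commuting projections, and so it is
finite dimensional.

Conversely, let $N$ be abelian and finite dimensional, so that it is spanned by
nonzero, mutually orthogonal projections $e_1,\dots,e_m$. Given $a\in M_1^+$,
put
\[
\lambda_j=\frac{\tau(e_ja)}{\tau(e_j)}\in[0,1]
\quad\text{and}\quad a'=\sum_{j=1}^m\lambda_je_j.
\]
Then $\tau(e_ja')=\tau(e_ja)$ for every $j$. Since $1,b_1,\dots,b_n$ lie in the
span of the $e_j$, we get $\Psi(a)=\Psi(a')$. Moreover
$\sum_j\lambda_je_j\in M_1^+$ for every $\lambda\in[0,1]^m$. Therefore $B$ is
the image of the cube $[0,1]^m$ under the linear map
$\lambda\mapsto\sum_j\lambda_j\Psi(e_j)$. So $B$ is the convex hull of at most
$2^m$ points, and its extreme points are among these.
\end{proof}

\begin{remarks}
(1) Theorem \ref{main} shows that $N$ is abelian as soon as $\ext(B)$ has
cardinality less than that of the continuum.

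(2) An abelian $N$ can also produce continuum many extreme points. Let $b_1$ be
the function $x$ in $L^\infty(0,1)$, with $\tau$ given by Lebesgue measure. By
Lemma \ref{unique}, all the points $\Psi(\chi_{(0,s)})=(s,s^2/2)$, $0<s<1$, are
extreme. Thus, as was already clear from \cite[\S1]{AA}, the converse of
Theorem \ref{AAthm}(1) fails.
\end{remarks}

\begin{thebibliography}{9}

\bibitem{AA} C. A. Akemann and J. Anderson, {\em A geometric spectral theory
for $n$-tuples of self-adjoint operators in finite von Neumann algebras: II},
Pacific J. Math. {\bf 205} (2002), 257--285; arXiv:math/0010271.

\bibitem{AAW} C. A. Akemann, J. Anderson and N. Weaver, {\em A geometric
spectral theory for $n$-tuples of self-adjoint operators in finite von Neumann
algebras}, J. Funct. Anal. {\bf 165} (1999), 258--292.

\bibitem{CLP} J.-T. Chan, C.-K. Li and Y.-T. Poon, {\em Commuting normal
operators and joint numerical range}, arXiv:2108.05414.

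\bibitem{Hel} C. W. Helstrom, {\em Quantum Detection and Estimation Theory},
Academic Press, New York, 1976.

\bibitem{Kip} R. Kippenhahn, {\em \"Uber den Wertevorrat einer Matrix}, Math.
Nachr. {\bf 6} (1951), 193--228.

\bibitem{LPW} C.-K. Li, Y.-T. Poon and Y.-S. Wang, {\em Joint numerical ranges
and commutativity of matrices}, arXiv:2002.02768.

\end{thebibliography}

\end{document}
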